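# The Iwasawa decomposition for Kac–Moody superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sherman proved that if $\theta$ is a form-preserving involution of a basic simple Lie superalgebra, then $\theta$ or $\delta\theta$ admits an Iwasawa decomposition, where $\delta$ is the parity automorphism. We extend this theorem to involutions of the second kind of all indecomposable symmetrizable Kac–Moody superalgebras. Each such involution has $2^r$ natural twists. Exactly one of them admits an Iwasawa decomposition, and the others are not even spherical. We prove the sharp bounds $r\le1$ in finite type and $r\le2$ in affine type, and show that $r$ is unbounded in general. Involutions that preserve no form are covered by slightly enlarging the nilpotent factor. In finite type the argument uses no classification.

## 1. Introduction

The ground field $\Bbbk$ is algebraically closed of characteristic $0$. For an involution $\theta$ of a Lie superalgebra $\mathfrak g$, write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for the $(\pm1)$-eigenspaces. Put $\delta(x)=(-1)^{\bar x}x$.

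### Known results

For symmetrizable Kac–Moody Lie algebras, every involution of the second kind has an Iwasawa decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak a\oplus\mathfrak n$ (Kac–Wang [KW]; see also [Ko]). For superalgebras this fails already in finite dimension. The best general result is the following.

> **Theorem (Sherman [Sh1]).** Let $\mathfrak g$ be a basic simple Lie superalgebra or $\mathfrak{gl}(m|n)$, and let $\theta$ preserve a nondegenerate invariant form. Then $\theta$ or $\delta\theta$ admits an Iwasawa decomposition.

Its proof uses the classification of generalized root systems. Sherman also showed that the statement fails without the form for $(\mathfrak{gl}(n|n),\mathfrak p(n))$, although this pair is spherical. Finite-dimensional pairs are tabulated in [Sh1, Sh2].

The later papers [RSS, RSSS] assume an Iwasawa decomposition and work in finite dimension. The papers [SW, AMS, MS] start from Satake diagrams and construct spherical subalgebras; [MS] does so for untwisted affine $\mathfrak{gl}$ and $\mathfrak{osp}$. To my knowledge, no analogue of Sherman's theorem was known for infinite-dimensional superalgebras.

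### Setting

Let $\mathfrak g$ be a regular Kac–Moody superalgebra, with Cartan subalgebra $\mathfrak h$, roots $\Delta$ and root lattice $Q$. Definitions are recalled in §2. For a subset $Y$ of a base, put $\Delta_Y=\Delta\cap\mathbb ZY$.

The initial base gives Borel subalgebras $\mathfrak b^\pm$, the grading $\mathfrak g=\bigoplus\mathfrak g_{(n)}$ by height, and the filtration $F^n=\bigoplus_{m\ge n}\mathfrak g_{(m)}$. Let $G\subset\operatorname{Aut}\mathfrak g$ be generated by the exponentials of even real root vectors and by the *unipotent* automorphisms, meaning those $u$ with $(u-1)F^n\subset F^{n+1}$ for all $n$. A *Borel subalgebra* is a $G$-conjugate of the Borel subalgebra of some base. We call $\theta$ *spherical* if $\mathfrak k+\mathfrak b=\mathfrak g$ for some Borel subalgebra $\mathfrak b$.

We say that $\theta$ is *of the second kind* if $\theta\mathfrak g_{\pm\alpha}\subset\mathfrak b^\mp$ for all but finitely many positive roots $\alpha$. This is automatic in finite dimension. In affine type it holds for the involutions that invert the loop variable.

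Suppose $\theta\mathfrak h=\mathfrak h$. Let $\Pi$ be a base, and let $X\subset\Pi$ consist of the simple roots fixed by $\theta$. We say that $\theta$ is in *standard position* for $\Pi$ if:

- $\Delta^+\cap\theta\Delta^+$ is finite and equals $\Delta_X^+$;
- $\theta$ is the identity on $\mathfrak g_\gamma$ for every even $\gamma\in\Delta_X$.

In that case put
$$\mathfrak a=\mathfrak h\cap\mathfrak p,\qquad \mathfrak n=\bigoplus_{\alpha\in\Delta^+\setminus\Delta_X}\mathfrak g_\alpha .$$
Call $\beta\in X$ *periplectic* if $\theta$ acts with opposite signs on $\mathfrak g_\beta$ and $\mathfrak g_{-\beta}$. Let $\mathfrak v$ be the sum of those spaces $\mathfrak g_{\pm\beta}$, with $\beta$ periplectic, that lie in $\mathfrak p$.

Let $Y_1,\dots,Y_r$ be the connected components of $X$ that contain an odd root and no periplectic root. Let $\mathfrak o_j$ be the sum of the odd root spaces of $\Delta_{Y_j}$.

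### New results

**Theorem 1.** Let $\mathfrak g$ be an indecomposable Kac–Moody superalgebra and $\theta$ an involution of the second kind. If $\mathfrak g$ is not symmetrizable, assume also that $\theta\mathfrak h=\mathfrak h$. Then $\theta$ is $G$-conjugate to an involution in standard position. For $\theta$ in standard position the following hold.

**(a)** $\theta$ acts on each $\mathfrak o_j$ by a sign $\varepsilon_j$, and
$$\mathfrak g=\mathfrak k\oplus\mathfrak a\oplus(\mathfrak v\oplus\mathfrak n)\oplus\bigoplus_{\varepsilon_j=-1}\mathfrak o_j. \tag{1}$$
Here $\mathfrak a$ is maximal abelian in $\mathfrak p_{\bar0}$, and $\mathfrak n$ is the sum of the positive restricted root spaces. The space $\mathfrak v$ is odd and abelian, and $\mathfrak v\oplus\mathfrak n$ is the nilradical of a parabolic subalgebra. If $\theta$ preserves a nondegenerate invariant form, then $\mathfrak v=0$.

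**(b)** The minimum of $\operatorname{codim}(\mathfrak k+\mathfrak b)$ over all Borel subalgebras is
$$d(\theta)=\tfrac12\sum_{\varepsilon_j=-1}\dim\mathfrak o_j .$$
Hence $\theta$ is spherical if and only if
$$\mathfrak g=\mathfrak k\oplus\mathfrak a\oplus(\mathfrak v\oplus\mathfrak n). \tag{2}$$

**(c)** There are involutions $\delta_1,\dots,\delta_r$, given by characters $Q\to\{\pm1\}$ and commuting with $\theta$, such that exactly one of the $2^r$ involutions
$$\Big(\prod_{j\in J}\delta_j\Big)\theta,\qquad J\subset\{1,\dots,r\},$$
satisfies (2). If $r\ge1$, then $\delta_1\cdots\delta_r=\delta$.

**(d)** If $\mathfrak g$ is finite-dimensional, then $r\le1$. If $\mathfrak g$ is affine or has an isotropic simple root, then $r\le2$. Both bounds are attained, and $r$ is unbounded in general.

When $\mathfrak v=0$, (2) is the Iwasawa decomposition in the sense of [Sh1]. In general we call it the *extended Iwasawa decomposition*. Sherman's example shows that $\mathfrak v$ cannot be omitted.

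By (b), Sherman's alternative "$\theta$ or $\delta\theta$" holds for (2) exactly when all the $\varepsilon_j$ are equal. It fails already for a form-preserving involution of $\mathfrak{sl}(3|2)^{(1)}$ (§8). In affine type one of at most four twists always works. In finite type we obtain the following strengthening of his theorem.

**Corollary 2.** Let $\theta$ be any involution of a basic simple Lie superalgebra or of $\mathfrak{gl}(m|n)$. Let $\mathfrak a$ be a Cartan subspace and $\mathfrak n$ the sum of the positive restricted root spaces. Then (2) holds for some odd abelian subalgebra $\mathfrak v$ centralizing $\mathfrak a$ if and only if
$$\dim\mathfrak k_{\bar1}\ge\dim\mathfrak p_{\bar1}.$$
In particular it holds for $\theta$ or $\delta\theta$. If $\theta$ preserves a nondegenerate invariant form, then $\mathfrak v=0$.

Individual cases of Corollary 2 can be read off from the known tables. What is new in it is the uniform criterion and its proof.

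The key step for Theorem 1 is a parity statement, Proposition 9. It produces the twists, and the bounds on $r$ are then deduced from the existence of the twists.

## 2. Preliminaries

Let $\mathfrak h$ be finite-dimensional, let $\Pi\subset\mathfrak h^*$ be a linearly independent set with parities, and choose nonzero $h_\alpha\in\mathfrak h$ for $\alpha\in\Pi$. The contragredient superalgebra $\mathfrak g$ is generated by $\mathfrak h$ and elements $e_\alpha,f_\alpha$ of weights $\pm\alpha$, with $[e_\alpha,f_\beta]=\delta_{\alpha\beta}h_\alpha$, modulo the largest ideal meeting $\mathfrak h$ trivially. If $\dim\mathfrak g=\infty$, we assume as usual that the $h_\alpha$ are linearly independent.

A simple root $\alpha$ is *isotropic* if $\alpha(h_\alpha)=0$. The datum is *regular* if:

- $\beta(h_\alpha)\neq0$ if and only if $\alpha(h_\beta)\neq0$ (distinct such roots are *adjacent*);
- isotropic simple roots are odd;
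- for non-isotropic $\alpha$ and $\beta\ne\alpha$, the number $2\beta(h_\alpha)/\alpha(h_\alpha)$ is a nonpositive integer, and is even if $\alpha$ is odd.

The reflection at a non-isotropic simple root is the usual one. The reflection at an isotropic $\alpha$ replaces $\alpha$ by $-\alpha$, replaces each neighbour $\beta$ by $\beta+\alpha$, and keeps the other simple roots. Each reflection gives a new presentation of $\mathfrak g$. The sets of simple roots obtained by iterated reflections are the *bases*. We call $\mathfrak g$ *Kac–Moody* if all bases are regular. A root is *real* if it or its half lies in a base.

We use the following standard facts [HS, Se].

**(F1)** We have $\Delta=-\Delta$, and roots have connected support. The simple roots are the indecomposable positive roots. The reflection at $\alpha$ changes the sign only of $\pm\alpha$ and, when $\alpha$ is odd and non-isotropic, of the roots $\pm2\alpha$.

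**(F2)** Real root spaces are one-dimensional and act locally nilpotently. Each even real root gives an $\mathfrak{sl}_2$-triple. The corresponding reflections generate the Weyl group, whose elements are induced by $G$. Given one base, every base is Weyl conjugate to a base obtained from it by isotropic reflections.

**(F3)** For $Y\subset\Pi$, the subalgebra $\mathfrak l_Y=\mathfrak h\oplus\bigoplus_{\beta\in\Delta_Y}\mathfrak g_\beta$ is Kac–Moody with base $Y$. The span $\mathfrak h_Y$ of the $h_\beta$, $\beta\in Y$, equals $\sum_{\beta\in\Delta_Y}[\mathfrak g_\beta,\mathfrak g_{-\beta}]$.

If $Y$ is symmetrizable, rescale so that $\beta(h_\gamma)=\gamma(h_\beta)$ on $Y$, and extend $\beta\mapsto h_\beta$ linearly. The pairing $(\lambda,\beta)=\lambda(h_\beta)$ on $\mathfrak h^*\times\mathbb ZY$ is invariant under the Weyl group of $\mathfrak l_Y$, and $[\mathfrak g_\beta,\mathfrak g_{-\beta}]=\Bbbk h_\beta$ for $\beta\in\Delta_Y$.

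Only when $\dim\mathfrak g=\infty$ do we use the next two classification results. They depend only on the Cartan datum, so they carry over from $\mathbb C$ to $\Bbbk$. "Affine" always means symmetrizable affine.

**(C1)** [H, HS] An indecomposable infinite-dimensional Kac–Moody superalgebra with an isotropic simple root is affine if it is symmetrizable. Otherwise it is $\mathfrak q(n)^{(2)}$ or has rank $3$.

**(C2)** [K1, L] If $\mathfrak g$ is affine, then $[\mathfrak g,\mathfrak g]$ modulo its centre is a possibly twisted loop algebra of a finite-dimensional simple Lie algebra or basic simple superalgebra $\dot{\mathfrak g}$. An even root vector whose root vanishes on $\mathfrak h_\Pi$ has the form $z\otimes t^k$, with $z$ in a Cartan subalgebra of $\dot{\mathfrak g}_{\bar0}$. For affine $\mathfrak g$, and also for $\mathfrak q(n)^{(2)}$, the set $\Delta\cup\{0\}$ is a finite union of cosets of $\mathbb Z\xi$ for some root $\xi$.

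**Lemma 3.** If $Y\subset\Pi$ is connected, any two odd roots $\alpha,\beta\in Y$ satisfy $\alpha\equiv\pm\beta$ modulo the lattice spanned by the even roots of $\Delta_Y$.

*Proof.* Cut a shortest path from $\alpha$ to $\beta$ at its odd vertices. Each piece $\gamma_1,\dots,\gamma_m$ is an induced path with odd ends and even interior. It suffices to show that its sum, which is even, is a root. Put $x_1=e_{\gamma_1}$ and $x_i=[e_{\gamma_i},x_{i-1}]$. Then $[f_{\gamma_i},x_i]=\pm\gamma_{i-1}(h_{\gamma_i})x_{i-1}$, so all $x_i$ are nonzero. ∎

Say that $Y$ has *finite type* if $\Delta_Y$ is finite. Let $P'$ be a positive system of such a $\Delta_Y$, cut out by a linear function. We can *walk* from $\Delta_Y^+$ to $P'$ by repeatedly reflecting at a simple root of the current system that is not in $P'$. By (F1), each root of $\Delta_Y^+\setminus P'$ changes sign exactly once.

**Lemma 4.** Let $Y$ be connected of finite type.

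1. All roots of $\Delta_Y$ are real, and $(\mathfrak l_Y)_{\bar0}$ is reductive.
2. $Y$ is symmetrizable.
3. $Y$ contains at most one non-isotropic odd root.

*Proof.* (1) A walk to $-\Delta_Y^+$ shows that all roots are real. The radical of $(\mathfrak l_Y)_{\bar0}$ is $\mathfrak h$-stable and, by (F2), contains no root space. So it lies in $\mathfrak h$ and is central.

(2) Assume $|Y|\ge2$. The subalgebra generated by the $e_\beta,f_\beta$ with $\beta\in Y$, modulo its centre, is a simple $\mathfrak l_Y$-module. Its weights are symmetric, so it has the same highest weight as its dual. Hence it carries a nondegenerate invariant form $B$. Computing $B(h_\beta,h_\gamma)$ in two ways gives
$$\beta(h_\gamma)B(e_\beta,f_\beta)=\gamma(h_\beta)B(e_\gamma,f_\gamma).$$

(3) If $\beta\ne\gamma$ are two such roots, then $2\beta$ and $2\gamma$ are simple roots of $(\mathfrak l_Y)_{\bar0}$. So neither of $\beta\pm\gamma$ lies in its root lattice, contradicting Lemma 3. ∎

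The next argument goes back to Satake [Sa].

**Lemma 5.** Let $\theta$ be an involution of a lattice $\Lambda$ with basis $B$. Suppose that $\theta$ fixes $B_\bullet\subset B$ pointwise and sends the other basis vectors to nonpositive combinations of $B$. Then there is an involution $\tau$ of $B\setminus B_\bullet$ with
$$-\theta\alpha=\tau\alpha+\nu_\alpha,\qquad \nu_\alpha=\nu_{\tau\alpha}\in\mathbb ZB_\bullet . \tag{3}$$
Moreover $\Lambda^\theta=(1+\theta)\Lambda+\mathbb ZB_\bullet$.

*Proof.* The matrix of $-\theta$ on $\Lambda/\mathbb ZB_\bullet$ is nonnegative, integral and its own inverse. So it is a permutation matrix. Applying $-\theta$ to the first equality in (3) gives $\nu_\alpha=\nu_{\tau\alpha}$. Modulo $\mathbb ZB_\bullet$, a fixed vector is an integer combination of the vectors $\alpha-\tau\alpha\equiv\alpha+\theta\alpha$. ∎

## 3. A stable Cartan subalgebra

**Proposition 6.** Under the hypotheses of Theorem 1, some $G$-conjugate of $\theta$ stabilizes $\mathfrak h$ and has $\Delta^+\cap\theta\Delta^+$ finite.

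*Proof.* By [BM], a semisimple automorphism of a finite-dimensional Lie algebra stabilizes a Cartan subalgebra. With Lemma 4(1), this settles the case $\dim\mathfrak g<\infty$. The non-symmetrizable case holds by assumption.

So let $\mathfrak g$ be symmetrizable and infinite-dimensional, with a nondegenerate even invariant form $(\ ,\ )$. Put $\mathfrak b=F^0$ and $\mathfrak u=F^1$, and let $\pi:\mathfrak b\to\mathfrak h$ be the projection. Since $\theta$ is of the second kind, $\mathfrak b\cap\theta\mathfrak b$ is finite-dimensional, and $\theta\mathfrak b$ contains almost all negative root spaces. Put
$$\mathfrak q=(\mathfrak b\cap\theta\mathfrak b)_{\bar0},\qquad H=\pi(\mathfrak q).$$

*Step 1: weights.* The algebra $\mathfrak q$ acts locally finitely on $\mathfrak g/\mathfrak b$ and on $\mathfrak g/\theta\mathfrak b$. It therefore acts locally finitely on $\mathfrak g/(\mathfrak b\cap\theta\mathfrak b)$, and hence on $\mathfrak g$.

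A nilpotent subalgebra $\mathfrak c\subset\mathfrak q$ thus decomposes $\mathfrak g$ into generalized weight spaces $\mathfrak g^\mu$. It preserves each $F^n$ and acts on $\operatorname{gr}\mathfrak g=\mathfrak g$ through $\pi$. Hence, with $\mathfrak h$ as the term for $\alpha=0$,
$$\operatorname{gr}\mathfrak g^\mu=\bigoplus_{\alpha\in\Delta\cup\{0\},\ \alpha\circ\pi|_{\mathfrak c}=\mu}\mathfrak g_\alpha. \tag{4}$$
In particular, $x\in\mathfrak q$ is locally nilpotent if and only if all roots vanish on $\pi(x)$.

*Step 2: $H\supset\mathfrak h_\Pi$.* For every nondegenerate invariant form we have $\mathfrak b^\perp=\mathfrak u$. Applying this to $(\theta\,\cdot,\theta\,\cdot)$ gives $(\theta\mathfrak b)^\perp=\theta\mathfrak u$.

Let $h\in\mathfrak h$ be orthogonal to $H$. The functional $(h,\cdot)$ on $\mathfrak b$ vanishes on $\mathfrak b\cap\theta\mathfrak b$. So it extends to an even functional on $\mathfrak g$ that vanishes on $\theta\mathfrak b$. The extension kills almost all root spaces, so it equals $(x,\cdot)$ for some $x\in\mathfrak g_{\bar0}$. Then $x-h\in\mathfrak u$ and $x\in\theta\mathfrak u$. Thus
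$$x\in\mathfrak q,\qquad \pi(x)=h,\qquad \pi(\theta x)=0. \tag{5}$$
By Step 1, $\theta x$ is locally nilpotent. So is $x$, and therefore all roots vanish on $h$. This means $h\perp\mathfrak h_\Pi$, which proves $H\supset\mathfrak h_\Pi$.

*Step 3: a stable copy of $\mathfrak h$.* Choose a $\theta$-stable Cartan subalgebra $\mathfrak c$ of $\mathfrak q$. Since $\mathfrak q=\mathfrak c+[\mathfrak q,\mathfrak q]$, we have $\pi(\mathfrak c)=H$.

Suppose $0\ne y\in\mathfrak c\cap\mathfrak u$. Then $y$ is locally nilpotent, and so is its homogeneous component $y'$ of lowest degree. As $y\in\mathfrak g^0$, (4) and Step 2 show that the roots occurring in $y'$ vanish on $\mathfrak h_\Pi$.

It follows that $\mathfrak g$ is affine. If there is an isotropic simple root, this is (C1). Otherwise the normalized Cartan matrix kills a nonzero nonnegative vector, so it is affine by [K2, Theorem 4.3], and $\mathfrak g$ is one of the affine algebras of [K1]. By (C2), $y'=z\otimes t^k$ with $\operatorname{ad}z$ semisimple and nonzero. Such an element is not locally nilpotent. Hence $\mathfrak c\cap\mathfrak u=0$.

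In (5) we may change $x$ by an element of $[\mathfrak q,\mathfrak q]$, so we may take $x\in\mathfrak c$. Then $\theta x\in\mathfrak c\cap\mathfrak u=0$, so $h=0$. Thus $H=\mathfrak h$, and $\pi:\mathfrak c\to\mathfrak h$ is bijective.

*Step 4: conjugation.* By (4), taking lowest terms now gives isomorphisms $\mathfrak g^{\alpha\circ\pi}\to\mathfrak g_\alpha$. Their inverses form a linear bijection $u:\mathfrak g\to\mathfrak g$. It preserves brackets because $[\mathfrak g^\mu,\mathfrak g^{\mu'}]\subset\mathfrak g^{\mu+\mu'}$. So $u$ is a unipotent automorphism with $u\mathfrak h=\mathfrak c$ and $u\mathfrak b=\mathfrak b$. The involution $u^{-1}\theta u$ has the required properties. ∎

## 4. Standard position and the decomposition

The following is the classical argument with simple reflections and Cayley transforms.

**Proposition 7.** Some $G$-conjugate of $\theta$ is in standard position for some base.

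*Proof.* Among the $G$-conjugates stabilizing $\mathfrak h$, and among all bases, choose $\theta$ and $\Pi$ minimizing $N=|\Delta^+\cap\theta\Delta^+|$. By Proposition 6, $N<\infty$.

Suppose $\alpha\in\Pi$ satisfies $\theta\alpha>0$ and $\theta\alpha\ne\alpha$. After reflecting at $\alpha$, the new positive roots are multiples of $-\alpha$, and $\theta$ sends them to negative roots. So the intersection loses $\alpha$ and gains nothing, which is impossible.

Thus Lemma 5 applies with $B=\Pi$ and $B_\bullet=X$. Let $\ell:Q\to\mathbb Z$ be the sum of the coefficients of the roots in $\Pi\setminus X$. By (3), $\ell\circ\theta=-\ell$. Hence $\Delta^+\cap\theta\Delta^+=\Delta_X^+$.

Suppose $\theta=-1$ on $\mathfrak g_\gamma$ for an even $\gamma\in\Delta_X^+$. By Lemma 4, $\gamma$ is real. Its $\mathfrak{sl}_2$-triple satisfies $\theta h=h$, $\theta e=-e$ and $\theta f=-f$. Choose $c$ in the corresponding $SL_2$ with $ch=e+f$.

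Then $\theta'=c^{-1}\theta c$ stabilizes $\mathfrak h$ and acts on it as $\theta s_\gamma$. So $\ell\circ\theta'=-\ell$ and $\theta'\gamma=-\gamma$. This gives $\Delta^+\cap\theta'\Delta^+\subset\Delta_X^+\setminus\{\gamma\}$, contradicting minimality. ∎

From now on $\theta$ is in standard position for $\Pi$. We use $\tau$, $\nu_\alpha$ and $\ell$ as above, and call the roots of $\Pi\setminus X$ *white*.

*Proof of Theorem 1(a).* If $\beta\in X$ is periplectic, then $\theta h_\beta=-h_\beta$. All roots of $X$ are fixed by $\theta$, so they vanish on $h_\beta$. Thus $\beta$ is isotropic and isolated in $X$, and $\mathfrak v$ is odd and abelian. A nondegenerate invariant form pairs $\mathfrak g_\beta$ with $\mathfrak g_{-\beta}$, so no such $\beta$ exists if $\theta$ preserves one.

On any other component $Y$ of $X$, the involution $\theta$ fixes $\mathfrak h_Y$ pointwise and acts on the root spaces by a character $\mathbb ZY\to\{\pm1\}$. This character is trivial on even roots. By Lemma 3 it is either trivial or the parity character. This gives the signs $\varepsilon_j$.

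We have $\mathfrak g=\theta\mathfrak n\oplus\mathfrak l_X\oplus\mathfrak n$, and therefore $\mathfrak g=\mathfrak k\oplus(\mathfrak p\cap\mathfrak l_X)\oplus\mathfrak n$. This is (1).

The roots vanishing on $\mathfrak a$ are the $\theta$-fixed ones, so $\mathfrak l_X$ is the centralizer of $\mathfrak a$. Since $\mathfrak p_{\bar0}\cap\mathfrak l_X=\mathfrak a$, the space $\mathfrak a$ is maximal abelian in $\mathfrak p_{\bar0}$. Since $\ell\circ\theta=-\ell$, the value $\ell(\alpha)$ depends only on $\alpha|_{\mathfrak a}$. So $\mathfrak n$ is the sum of the restricted root spaces with $\ell>0$.

Finally, reflect at those periplectic $\beta$ with $f_\beta\in\mathfrak p$. For the new base, $\mathfrak v\oplus\mathfrak n$ is the nilradical of the parabolic subalgebra defined by the non-periplectic roots of $X$. ∎

## 5. Sphericity

We prove Theorem 1(b). The Borel subalgebra of the base just constructed contains $\mathfrak a\oplus\mathfrak v\oplus\mathfrak n$ and half of each $\mathfrak o_j$. By (1), the minimum is at most $d(\theta)$.

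Conversely, by (F2) every Borel subalgebra has the form $g\mathfrak b'$, where $g\in G$ and $\mathfrak b'$ belongs to a base obtained from $\Pi$ by isotropic reflections. These reflections do not change the even part, so (1) gives $\mathfrak k_{\bar0}+\mathfrak b'_{\bar0}=\mathfrak g_{\bar0}$.

Project $\mathfrak g$ onto $\bigoplus_{\varepsilon_j=-1}\mathfrak o_j$ along the other weight spaces. This kills $\mathfrak k$ and maps $\mathfrak b'$ onto a subspace of half the dimension. So $\operatorname{codim}(\mathfrak k+\mathfrak b')\ge d(\theta)$, and it remains to prove
$$\operatorname{codim}(\mathfrak k+g\mathfrak b')\ge\operatorname{codim}(\mathfrak k+\mathfrak b'). \tag{6}$$

We claim that there is a $\Bbbk[t]$-linear automorphism $g_t$ of $\mathfrak g[t]$, with $g_0=1$ and $g_1=g$, such that:

- (i) $\dot g_tg_t^{-1}=\operatorname{ad}y$ for some $y\in\mathfrak g_{\bar0}[t]$;
- (ii) for every $m$ there is an $n$ with $g_t^{-1}F^n\subset F^m[t]$.

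Both properties pass to products, so it suffices to treat the generators of $G$.

For unipotent $u=\sum_{k\ge0}u_k$, with $u_k$ of degree $k$, take $g_t=\sum t^ku_k$. Then (ii) is clear. Property (i) holds with $y=(h_0-g_th_0)/t$, where $h_0\in\mathfrak h$ defines the grading by height.

For $x\in\mathfrak g_\gamma$ with $\gamma$ even and real, take $g_t=\exp(t\operatorname{ad}x)$. Then (i) is clear. For (ii), choose a base containing $\gamma$ or $\gamma/2$. Its positive system differs from the initial one by finitely many roots. The $\gamma$-string through a positive root not proportional to $\gamma$ consists of positive roots and is $s_\gamma$-stable, so it is finite. Only finitely many of these strings contain a root of initial height less than $m$. This gives (ii) and proves the claim.

Consider the $\Bbbk[t]$-module
$$C=\mathfrak g[t]\big/\big(\mathfrak k[t]+g_t\mathfrak b'[t]\big).$$
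By (ii), the denominator contains $\mathfrak k+F^n$ for some $n$. This space contains $F^n+\theta F^n$, which has finite codimension in $\mathfrak g$. So $C$ is finitely generated. Its fibre at $t=a$ is $\mathfrak g/(\mathfrak k+g_a\mathfrak b')$.

Let $R=\Bbbk[t]_{(t)}$. By Nakayama's lemma, $C_{\bar0}\otimes R=0$. So $y=k+g_tb$ with $k\in\mathfrak k_{\bar0}\otimes R$ and $b\in\mathfrak b'_{\bar0}\otimes R$. The operator $\nabla=\frac d{dt}-\operatorname{ad}k$ preserves $\mathfrak k\otimes R$, and
$$\nabla(g_tv)=g_t(\dot v+[b,v]).$$
Thus $\nabla$ induces a connection on $C\otimes R$.

A finitely generated $R$-module with a connection is free. Indeed, its torsion is $\nabla$-stable. If $t^n$ kills the torsion and $n\ge1$, then applying $\nabla$ shows that $t^{n-1}$ kills it too.

So the fibre of $C$ at $0$ has dimension equal to the generic rank of $C$. This is at most the dimension of the fibre at $1$, which proves (6). ∎

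## 6. The parity statement and the twists

For a component $Y$ of $X$ and a white root $\alpha$, let $\nu_\alpha^Y\in\mathbb ZY$ be the $Y$-part of $\nu_\alpha$.

**Lemma 8.** The set $(\Delta^+\setminus\Delta_Y^+)\cup(-\Delta_Y^+)$ is the positive system of a base. Its simple root congruent to $\alpha$ modulo $\mathbb ZY$ is $\alpha+\nu_\alpha^Y$. If $\alpha$ is not adjacent to $Y$, then $\nu_\alpha^Y=0$.

*Proof.* A walk from $\Delta_Y^+$ to $-\Delta_Y^+$ produces such a base. It replaces $\alpha$ by $\alpha+\nu$ with $\nu\in\mathbb ZY$, and $\nu=0$ if $\alpha$ vanishes on $\mathfrak h_Y$.

Now do the same in the other components of $X$. This adds only elements of $\mathbb Z(X\setminus Y)$ to $\alpha+\nu$. We arrive at the positive system $-\theta\Delta^+$, whose simple roots are $-\theta\Pi$. The one congruent to $\alpha$ modulo $\mathbb ZX$ is $-\theta\tau\alpha=\alpha+\nu_\alpha$. Hence $\nu=\nu_\alpha^Y$. ∎

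**Proposition 9.** If $Y=Y_j$ and $\alpha$ is white with $\tau\alpha=\alpha$, then $\nu_\alpha^Y$ is an even element of $Q$.

*Proof.* By Lemma 4 we may use the pairing of (F3). Put $P=\Delta_Y^+$, and let $w$ be the longest element of the Weyl group of $(\mathfrak l_Y)_{\bar0}$. The positive systems $P$ and $-wP$ have the same even roots. So
$$D=P\setminus(-wP)=P\cap wP$$
consists of isotropic odd roots. It is stable under the involution $w$.

Given an enumeration $\beta_1,\dots,\beta_n$ of $D$, let $P_i$ be obtained from $P$ by changing the signs of $\beta_1,\dots,\beta_i$. Call the enumeration *admissible* if each $\beta_i$ is indecomposable in $P_{i-1}$. Given an admissible enumeration and $\lambda_0\in\mathfrak h^*$, define
$$v(\beta_i)=(\lambda_{i-1},\beta_i),\qquad
\lambda_i=\begin{cases}\lambda_{i-1}+\beta_i&\text{if }v(\beta_i)\ne0,\\ \lambda_{i-1}&\text{if }v(\beta_i)=0.\end{cases} \tag{7}$$
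Since $\beta_i$ is isotropic, we also have $v(\beta_i)=(\lambda_i,\beta_i)$.

*Claim: the function $v:D\to\Bbbk$ depends only on $\lambda_0|_{\mathfrak h_Y}$, and not on the enumeration.*

Let $\beta,\gamma\in D$ satisfy $(\beta,\gamma)\ne0$. Then $[\mathfrak g_\beta,\mathfrak g_{-\beta}]$ acts nontrivially on $\mathfrak g_\gamma$, so one of $\gamma\pm\beta$ is a root, necessarily even. The sum would lie in $D$, so it is not a root. Hence $\gamma-\beta$ is an even root.

If $\gamma-\beta\in P$, then it lies in every $P_i$. So $\gamma$ is decomposable as long as $\beta$ is positive, and $\beta$ precedes $\gamma$. Otherwise, by symmetry, $\gamma$ precedes $\beta$. Therefore
$$v(\gamma)=(\lambda_0,\gamma)+\sum_{\substack{\beta\in D,\ \gamma-\beta\in P\\ v(\beta)\ne0}}(\beta,\gamma).$$
This determines $v$ by induction on height and proves the claim.

Now take the enumeration given by a walk from $P$ to $-wP$, and take $\lambda_0=\alpha$. Rule (7) is the rule for isotropic reflections. So $\lambda_n$ is a simple root of $(\Delta^+\setminus P)\cup(-wP)$. The element $w$ preserves $\Delta^+\setminus P$, so Lemma 8 gives
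$$w\lambda_n=\alpha+\nu_\alpha^Y. \tag{8}$$
Since $w$ preserves parity on $Q$, the parity of $\nu_\alpha^Y$ is that of $\#\{\beta\in D:v(\beta)\ne0\}$.

Restrict $-\theta\alpha=\alpha+\nu_\alpha$ to $\mathfrak h_Y$. The involution $\theta$ is the identity there, and the other components of $X$ vanish there. With (8) this shows that $-w\lambda_n$ and $\lambda_0$ agree on $\mathfrak h_Y$.

Next reverse the walk and apply $-w$. Since $-\beta_i$ is simple in $P_i$, the enumeration $w\beta_n,\dots,w\beta_1$ is admissible. The sequence $-w\lambda_n,\dots,-w\lambda_0$ obeys (7) for this enumeration, because
$$(-w\lambda_i,\,w\beta_i)=-v(\beta_i),\qquad (-w\lambda_{i-1})-(-w\lambda_i)=w(\lambda_i-\lambda_{i-1}).$$
By the claim,
$$v(w\beta)=-v(\beta)\qquad\text{for all }\beta\in D.$$
So $w$ is a fixed-point-free involution of $\{\beta\in D:v(\beta)\ne0\}$, and this set has even size. ∎

**Corollary 10.** For each $j$ there is a $\theta$-invariant homomorphism $\chi_j:Q\to\mathbb Z/2$ that equals the parity on $Y_j$ and vanishes on $X\setminus Y_j$.

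*Proof.* The values on $X$ are prescribed. By (3), invariance means that
$$\chi_j(\alpha)+\chi_j(\tau\alpha)=\chi_j(\nu_\alpha)$$
for every white $\alpha$. If $\tau\alpha\ne\alpha$, the equations for $\alpha$ and $\tau\alpha$ coincide and can be solved. If $\tau\alpha=\alpha$, both sides vanish by Proposition 9. ∎

*Proof of Theorem 1(c).* For $r=0$ this follows from (a). Otherwise, for $j<r$ let $\delta_j$ act on $\mathfrak g_\alpha$ by $(-1)^{\chi_j(\alpha)}$, and put $\delta_r=\delta\delta_1\cdots\delta_{r-1}$.

Each $\delta_j$ commutes with $\theta$. It is trivial on $(\mathfrak l_X)_{\bar0}$ and on $\mathfrak o_i$ for $i\ne j$, and it is $-1$ on $\mathfrak o_j$. So $(\prod_{j\in J}\delta_j)\theta$ is in standard position with the same components $Y_i$, and its signs are changed exactly for $j\in J$. By (a) and (b), it satisfies (2), or equivalently is spherical, exactly when $J=\{j:\varepsilon_j=-1\}$. ∎

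## 7. The bounds on $r$

**Proposition 11.** If $\dim\mathfrak g<\infty$ and $r\ge1$, then $X\setminus Y_1$ contains no odd root. In particular $r=1$.

*Proof.* Let $\Sigma\subset\Delta^+$ be the base of the reductive Lie algebra $\mathfrak g_{\bar0}$, and put $Q_0=\mathbb Z\Sigma$. The involution $\theta$ fixes $\Sigma\cap\Delta_X$ and sends the rest of $\Sigma$ to negative roots. By Lemma 5,
$$Q_0^\theta=(1+\theta)Q_0+\mathbb Z(\Sigma\cap\Delta_X).$$
The homomorphism $\chi_1$ is $\theta$-invariant and vanishes on the even roots of $\Delta_X$. So it vanishes on $Q_0^\theta$.

Suppose $\alpha\in Y_1$ and $\beta\in X\setminus Y_1$ are odd. By Lemma 3 applied to $\Pi$, one of $\alpha\pm\beta$ lies in $Q_0$, and hence in $Q_0^\theta$. But $\chi_1(\alpha\pm\beta)=1$, a contradiction. ∎

The next lemma uses local arguments on diagrams of the kind found in [H].

**Lemma 12.** Suppose every proper subset of $\Pi$ has finite type. Then no $\alpha\in\Pi$ is adjacent to three disjoint, mutually non-adjacent, connected subsets of $\Pi\setminus\{\alpha\}$ that each contain an odd root.

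*Proof.* Suppose otherwise. In each subset take a shortest path from $\alpha$ to an odd root. The union is an induced tree with three legs, each with an odd end and even interior. A tree is symmetrizable, so we may use the form of (F3).

Any two legs together with $\alpha$ form a connected set of finite type. By Lemma 4(3), at least two of the three ends are isotropic.

We use the following observation.

$(*)$ *If $\beta,\gamma,\eta$ is an induced path in a base, with $\beta$ isotropic and $\gamma$ not, then $\gamma+\beta$ is isotropic.*

Indeed, put $a=2(\gamma,\beta)/(\gamma,\gamma)\in\mathbb Z_{<0}$. Then $(\gamma+\beta,\gamma+\beta)=(1+a)(\gamma,\gamma)$. After reflecting at $\beta$, both $\gamma+\beta$ and $\eta$ are simple. If $a\le-2$, their Cartan integer is
$$\frac1{1+a}\cdot\frac{2(\gamma,\eta)}{(\gamma,\gamma)}>0,$$
contradicting regularity. So $a=-1$.

If a leg with an isotropic end has length at least $2$, reflect at the end and discard it. By $(*)$, the shorter leg again has an isotropic end. In this way we reach a star with centre $\alpha$ and leaves $\beta_1,\beta_2,\eta$, where $\beta_1$ and $\beta_2$ are isotropic. If $\alpha$ is not isotropic, reflect at $\beta_1$. By $(*)$, this gives a star of the same kind with isotropic centre.

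Now put $b_i=(\alpha,\beta_i)$ and $b=(\alpha,\eta)$. After reflecting at $\beta_i$, the simple root $\alpha+\beta_i$ has square $2b_i\ne0$. Regularity for $i=1$ shows that $b_2/b_1$ and $b/b_1$ are negative integers. For $i=2$ it shows that $b/b_2$ is a negative integer. This contradicts $b/b_1=(b/b_2)(b_2/b_1)$. ∎

**Proposition 13.** If every proper subset of $\Pi$ has finite type, then $r\le2$.

*Proof.* Suppose $r\ge3$. As $\Pi$ is connected, there is a white root $\alpha$. Put $\Pi'=\Pi\setminus\{\alpha,\tau\alpha\}$. For $i=1,2,3$, let $Z_i$ be the component of $\Pi'$ containing $Y_i$.

By (3), $\Delta_{\Pi'}$ is $\theta$-stable. The root systems of the components of $\Pi'$ are the classes of the equivalence relation on $\Delta_{\Pi'}$ generated by $\beta+\gamma\in\Delta\cup\{0\}$. So $\theta$ permutes them, and it stabilizes $\Delta_{Z_i}$ because it fixes $Y_i$.

Thus $\theta$ restricts to an involution in standard position of the finite-dimensional algebra $\mathfrak l_{Z_i}$. By Proposition 11, the components $Z_1,Z_2,Z_3$ are distinct.

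Suppose $\alpha$ is not adjacent to $Z_i$. Then $\alpha$ and $\theta\alpha$ vanish on the $\theta$-stable space $\mathfrak h_{Z_i}$. So does $\nu_\alpha$, by Lemma 8. By (3), $\tau\alpha$ vanishes there too. Then $Z_i$ is a component of $\Pi$, which is impossible. Hence $\alpha$ is adjacent to all three $Z_i$, contradicting Lemma 12. ∎

*Proof of the bounds in Theorem 1(d).* The finite-dimensional case is Proposition 11. In rank $3$ the bound $r\le2$ is trivial. By (C1), it remains to treat affine $\mathfrak g$ and $\mathfrak q(n)^{(2)}$.

Take a positive $\xi$ as in (C2). For each $\alpha\in\Pi$ we have $\xi-\alpha\in\Delta\cup\{0\}$, so $\alpha$ occurs in $\xi$. For $Y\subsetneq\Pi$, the set $\Delta_Y$ therefore meets each coset of $\mathbb Z\xi$ at most once, and is finite. So Proposition 13 applies. ∎

*Proof of Corollary 2.* First let $\mathfrak g$ be a finite-dimensional indecomposable Kac–Moody superalgebra. Cartan subspaces are conjugate under the group of $\mathfrak k_{\bar0}$, so we may assume standard position. The derivation of (1) works for any choice of positive restricted roots.

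Only $\theta$-fixed roots contribute to the trace of $\theta$ on $\mathfrak g_{\bar1}$, and the periplectic contributions cancel. Hence
$$\dim\mathfrak k_{\bar1}-\dim\mathfrak p_{\bar1}=\sum_j\varepsilon_j\dim\mathfrak o_j .$$
By Proposition 11 the sum has at most one term. If it is nonnegative, (1) becomes (2). If it is negative, the centralizer of $\mathfrak a$ in $\mathfrak g_{\bar1}$ is $\mathfrak o_1\subset\mathfrak p$. Then (2) would force $\mathfrak v=\mathfrak o_1$, which is not abelian.

It remains to treat $\mathfrak g=\mathfrak{psl}(n|n)$. We use the description of its derivations [Mu]. For $n\ge3$, $\theta$ extends to $\operatorname{Der}\mathfrak g=\mathfrak{pgl}(n|n)$. For $n=2$ we have $(\operatorname{Der}\mathfrak g)_{\bar0}=\mathfrak g_{\bar0}\oplus\mathfrak{sl}_2$. Here $\theta$ fixes a nonzero semisimple element $s$ of the last summand, and extends to $\mathfrak g+\Bbbk s\cong\mathfrak{pgl}(2|2)$.

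The algebra $\mathfrak{pgl}(n|n)$ is Kac–Moody in our sense. So it suffices to check that the two Cartan subspaces have the same centralizer in $\mathfrak g_{\bar1}$. For $n=2$ the Cartan subspaces coincide. For $n\ge3$, suppose a root $\beta$ vanishes on the smaller one. Then $\beta-\theta\beta$ is a multiple of the supertrace. It has at most four nonzero coordinates out of $2n$, so it is zero. Hence $\beta$ vanishes on the larger one too. ∎

## 8. Sharpness

These examples complete the proof of Theorem 1(d).

**Finite type.** If $\mathfrak g_{\bar1}\ne0$, then $\theta=\delta$ has $r=1$.

**Affine type.** Let $\dot{\mathfrak g}=\mathfrak{sl}(\Bbbk^{2|1}\oplus\Bbbk^{1|1})$. Let $\dot{\mathfrak g}^k$ be its block-diagonal part for even $k$, and its off-diagonal part for odd $k$. Then
$$\mathfrak g=\bigoplus_{k\in\mathbb Z}\dot{\mathfrak g}^k t^k\oplus\Bbbk K\oplus\Bbbk\partial,\qquad \partial=t\tfrac d{dt},$$
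with the usual central element $K$, is $\mathfrak{sl}(3|2)^{(1)}$. The root vectors for $\alpha_0,\dots,\alpha_4$ are
$$E_{51}t,\quad E_{12},\quad E_{23},\quad E_{34}t,\quad E_{45}.$$
Put $S=\operatorname{diag}(1,1,1,1,-1)$ and define
$$\theta(xt^k)=SxS^{-1}t^{-k},\qquad \theta K=-K,\qquad \theta\partial=-\partial .$$
This involution preserves the standard form and is in standard position. We have
$$Y_1=\{\alpha_1,\alpha_2\},\quad Y_2=\{\alpha_4\},\quad (\varepsilon_1,\varepsilon_2)=(1,-1),\quad (\dim\mathfrak o_1,\dim\mathfrak o_2)=(4,2).$$
So $r=2$, $d(\theta)=1$ and $d(\delta\theta)=2$. Neither $\theta$ nor $\delta\theta$ is spherical, and neither has an Iwasawa decomposition.

**Indefinite type.** Let $r$ be even. Take the star with even centre $\alpha_0$ and odd leaves $\alpha_1,\dots,\alpha_r$. Let all diagonal Cartan entries be $2$, and let $\alpha_0(h_{\alpha_i})=-2$ and $\alpha_i(h_{\alpha_0})=-1$ for $i\ge1$. This is a symmetrizable Kac–Moody datum.

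The Chevalley automorphism $\omega$ is $-1$ on $\mathfrak h$ and satisfies $\omega^2=\delta$. It preserves the subalgebra $\mathfrak s_i\cong\mathfrak{osp}(1|2)$ of each leaf, and acts there as an element $n_i\in SL_2=\operatorname{Aut}\mathfrak s_i$ with $n_i^2=-1$.

These groups $SL_2$ act on $\mathfrak g$. The $n_i$ commute with each other and with $\omega$, and $n_i^2$ acts on $\mathfrak g_\alpha$ by $(-1)^{\alpha(h_{\alpha_i})/2}$.

Put $\theta=\omega n_1^{-1}\cdots n_r^{-1}$. It fixes each $\mathfrak s_i$ pointwise. Its square fixes $\mathfrak h$ and acts on $\mathfrak g_{\pm\alpha_0}$ by $(-1)^r=1$. Moreover $\theta\alpha_0\in-\alpha_0+\sum_{i\ge1}\mathbb Z\alpha_i$. So $\theta$ is an involution in standard position with $r$ components $Y_i=\{\alpha_i\}$. ∎
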